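\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rT}{{}^{\mathrm{t}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Sturm Bounds for Siegel Modular Forms\\ via Hermite Reduction}
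\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Sturm bound of Richter and Westerholt-Raum for
Siegel modular forms of degree~$g$ modulo a prime~$p$. Instead of an induction
on the degree, we pass from a single Fourier-Jacobi coefficient directly to
elliptic modular forms, and we apply Hermite's reduction to a single matrix. As
a by-product, we obtain a bound that is polynomial in~$g$ rather than
exponential.

\smallskip\noindent
\textbf{MSC 2020: Primary 11F46; Secondary 11F33, 11H55}
\end{abstract}

\bigskip\noindent
Fix a prime $p$. By a theorem of Sturm~\cite{St}, an elliptic modular form of
level one and weight~$k$ with $p$-integral coefficients vanishes modulo~$p$ as
soon as its coefficients of index at most $\frac{k}{12}$ do. Analogs for Siegel
modular forms of degree~$2$ are due to Poor and Yuen~\cite{PY15}, to Choi,
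Choie, and Kikuta~\cite{CCK}, and to Kikuta and Takemori~\cite{KT}. Richter and
Westerholt-Raum~\cite{RW} settled the case of arbitrary degree as follows.

\begin{maintheorem}[Richter and Westerholt-Raum]
\label{thm:main}
Consider a Siegel modular form $F$ of weight~$k$ and degree~$g \ge 2$ whose
Fourier coefficients $c(T)$ are $p$-integral rational numbers. If $p$ divides
$c(T)$ whenever all diagonal entries of $T = (t_{ij})$ satisfy
\[
  t_{ii} \le \Big(\frac43\Big)^g \frac{k}{16},
\]
then $p$ divides every $c(T)$.
\end{maintheorem}

To our knowledge, the proof in~\cite{RW} is the only one available for
general~$g$. It is an induction on the degree. Each step passes through Jacobi
forms and vector-valued Siegel modular forms of degree~$g-1$, and contains two
further inductions, one on the Fourier-Jacobi index and one on the diagonal
of~$T$.

The proof in this note needs none of these inductions, and it uses neither
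Jacobi forms of higher degree nor vector-valued Siegel modular forms. Among all
$T$ with $c(T) \not\equiv 0 \pmod p$, we take one whose squared Gram-Schmidt
lengths $(d_1, \ldots, d_g)$ are lexicographically smallest. Sturm's theorem for
$\SL_2(\ZZ)$ gives $d_g \le \frac{k}{12}$, and Hermite's reduction gives
$t_{ii} \le (\frac43)^{g-1} d_g$. Since
$(\frac43)^{g-1} \frac{k}{12} = (\frac43)^g \frac{k}{16}$, this is
Theorem~\ref{thm:main}.

For large $g$, the same matrix $T$ is in fact much smaller. Write $\gamma_\ell$
for Hermite's constant in dimension~$\ell$.

\begin{maintheorem}
\label{thm:poly}
Theorem~\ref{thm:main} remains true with the bound
$t_{ii} \le C_g \frac{k}{12}$, where
\[
  C_g := \max_{1 \le \ell \le g}
  \Big( \gamma_\ell^2 + \frac14 \sum_{m=\ell+1}^{g} \gamma_m^2 \Big)
  \le \frac{g^2 (g+3)}{4}.
\]
\end{maintheorem}

\begin{remarks}
(1) Specializing Jacobi forms to torsion points goes back to Eichler and
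Zagier~\cite[Theorem~1.3]{EZ}, and we take the idea of doing so modulo~$p$
from~\cite{RW}. We use no result of~\cite{RW}. Over~$\CC$, Li and
Wang~\cite{LW}, extending work of Aoki, bound vanishing orders of Jacobi forms,
also of lattice index, by such specializations. Fourier-Jacobi coefficients of
matrix index have been applied to other questions modulo~$p$, for instance
in~\cite{RR,BD}.

(2) The reduction argument is the classical one of Hermite and of Korkine and
Zolotareff~\cite{KZ}. The use of the dual lattice in the proof of
Theorem~\ref{thm:poly} follows Lagarias, Lenstra, and Schnorr~\cite{LLS}.

(3) Over~$\CC$, vanishing theorems with polynomial dependence on~$g$ have long
been derived from the geometry of numbers by analytic means;
see~\cite{Ei,PY00}, and~\cite{BG} for recent progress on slopes. We know of no
earlier polynomial bound modulo~$p$.

(4) It is remarked in~\cite{RW} that for $p \ge 5$ the degree~$2$ theorem
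of~\cite{CCK} improves the constant in Theorem~\ref{thm:main} by a factor
$\frac{9}{10}$. We use no input from degree~$2$ and do not pursue that variant.
\end{remarks}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:jacobi}, we carry
the bound $\frac{k}{12}$ over from elliptic modular forms to Jacobi forms of
matrix index. In Section~\ref{sec:siegel}, we deduce first
Theorem~\ref{thm:main} and then Theorem~\ref{thm:poly}.


\section{Preliminaries}
\label{sec:prelim}

Let $g \ge 2$ and $k \ge 0$ be integers. Vectors are columns, and we write
$T[X] := \rT X T X$, $e(x) := e^{2\pi i x}$, and $q^x := e(x\tau)$. Let
$\cO \subset \CC$ be the ring generated by the $p$-integral rational numbers
and all roots of unity, and fix a maximal ideal $\fp$ of $\cO$ above~$p$. If
$p \nmid N$, then the $N$-th roots of unity are distinct modulo~$\fp$. For a
series $f \in \cO[[q^{1/L}]]$, let $\ord_\fp f$ be the least exponent whose
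coefficient is not in~$\fp$, or $\infty$ if there is none. This order is
additive on products.

\subsection{Siegel modular forms}

Let $F$ be a Siegel modular form of degree~$g$ and weight~$k$ with $p$-integral
rational coefficients. Thus $F$ is holomorphic on the Siegel upper half
space~$\HS_g$, it satisfies $F((AZ+B)(CZ+D)^{-1}) = \det(CZ+D)^k F(Z)$ for all
$\left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right)
\in \Sp_g(\ZZ)$, and
\[
  F(Z) = \sum_T c(T)\, e(\tr(TZ)).
\]
Here $T$ runs through the positive semi-definite symmetric $g \times g$ matrices
with $t_{ii}, 2t_{ij} \in \ZZ$. Since $c(T[U]) = \det(U)^k c(T)$ for
$U \in \GL_g(\ZZ)$, the support
\[
  \cS := \{ T : c(T) \not\equiv 0 \pmod p \}
\]
is stable under $T \mapsto T[U]$.

\subsection{Jacobi forms}

Split off the last row and column:
\[
  Z = \begin{pmatrix} W & z \\ \rT z & \tau \end{pmatrix},
  \qquad
  T = \begin{pmatrix} M & r/2 \\ \rT r/2 & n \end{pmatrix},
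  \qquad z \in \CC^{g-1},\ r \in \ZZ^{g-1}.
\]
Fix a block $M$, which may be singular, and write $c(n,r)$ for $c(T)$. The
coefficient of $e(\tr(MW))$ in $F$ is the Jacobi form (see~\cite{EZ,Zi})
\[
  \phi(\tau,z) = \sum_{n,r} c(n,r)\, q^n e(\rT r z).
\]
Its terms satisfy $r_i^2 \le 4 m_{ii} n$, because $T$ is semi-definite. It has
period~$1$ in~$\tau$, and for $\lambda, \mu \in \ZZ^{g-1}$ we have
\begin{align}
\label{eq:modular}
  \phi(-1/\tau,\, z/\tau) &= \tau^k\, e(M[z]/\tau)\, \phi(\tau,z), \\
\label{eq:elliptic}
  \phi(\tau,\, z + \lambda\tau + \mu)
  &= e(-M[\lambda]\tau - 2\,\rT\lambda M z)\, \phi(\tau,z).
\end{align}
These laws follow by comparing coefficients of $e(\tr(MW))$ under the
symplectic substitutions that send $(W,z,\tau)$ to
$(W - z\,\rT z/\tau,\ z/\tau,\ -1/\tau)$ and to
$(W + \lambda\,\rT z + z\,\rT\lambda + \tau\lambda\,\rT\lambda,\
z + \lambda\tau + \mu,\ \tau)$, which multiply $F$ by $\tau^k$ and by~$1$.


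\section{A Sturm bound for Jacobi forms}
\label{sec:jacobi}

We begin with a version of Sturm's theorem for finite sets of functions. The
proof is Sturm's, except that an elementary symmetric polynomial replaces the
norm. This allows some of the functions to vanish modulo~$\fp$.

\begin{lemma}
\label{la:sturm}
Let $\cF$ be a finite set of holomorphic functions on $\HS_1$, given by series
in $\cO[[q^{1/L}]]$ and permuted by the weight~$k$ action of $\SL_2(\ZZ)$. If
some member of $\cF$ is nonzero modulo~$\fp$, then
$\ord_\fp f \le \frac{k}{12}$ for some $f \in \cF$.
\end{lemma}

\begin{proof}
Let $f_1, \ldots, f_s$ be the members that are nonzero modulo~$\fp$, and let $h$
be the $s$-th elementary symmetric polynomial in \emph{all} members of~$\cF$.
Then $h$ is a modular form of weight~$sk$ for $\SL_2(\ZZ)$ with coefficients
in~$\cO$, and $h \equiv f_1 \cdots f_s \not\equiv 0 \pmod \fp$.

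With $\Delta = q \prod_{n \ge 1} (1-q^n)^{24}$, the weight~$0$ function
$h^{12}/\Delta^{sk}$ is a polynomial in the modular invariant~$j$. This
polynomial has coefficients in~$\cO$, since $j \in q^{-1} + \ZZ[[q]]$. It is
nonzero modulo~$\fp$, so the $q$-expansion of $h^{12}/\Delta^{sk}$ modulo~$\fp$
begins with an exponent that is at most~$0$. Hence
$\ord_\fp f_1 + \cdots + \ord_\fp f_s = \ord_\fp h \le \frac{sk}{12}$, and one of
the $s$ summands is at most $\frac{k}{12}$.
\end{proof}

Applied to the values of $\phi$ at torsion points, the lemma gives a bound that
does not depend on the index~$M$.

\begin{proposition}
\label{prop:jacobi}
Let $M$ be the upper left $(g-1) \times (g-1)$ block of a matrix in~$\cS$. Then
there are $T \in \cS$ with the same block~$M$ and $\alpha \in \QQ^{g-1}$ such
that $T\big[\binom{\alpha}{1}\big] \le \frac{k}{12}$.
\end{proposition}

\begin{proof}
For some $n$, the Laurent polynomial
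$\sum_r c(n,r) X_1^{r_1} \cdots X_{g-1}^{r_{g-1}}$ is nonzero modulo~$\fp$. A
nonzero polynomial over a field cannot vanish on a grid whose sides have more
points than its degree. Taking the grid of $N$-th roots of unity, with $N$ large
and prime to~$p$, we find $\beta_0 \in \frac1N \ZZ^{g-1}$ such that
$\phi(\tau,\beta_0) \not\equiv 0 \pmod \fp$.

For $\alpha, \beta \in \frac1N \ZZ^{g-1}$ put
\begin{equation}
\label{eq:torsion}
\begin{aligned}
  f_{\alpha,\beta}(\tau)
  &:= e\big(\rT\alpha M (\alpha\tau+\beta)\big)\, \phi(\tau, \alpha\tau+\beta) \\
  &\phantom{:}= \sum_{n,r} c(n,r)\, e(\rT\alpha M\beta + \rT r\beta)\,
     q^{M[\alpha] + \rT r\alpha + n}.
\end{aligned}
\end{equation}
The exponent of $q$ equals $T\big[\binom{\alpha}{1}\big]$, so it is a
nonnegative element of $N^{-2}\ZZ$. Each exponent occurs finitely often, as
$r = O(\sqrt n)$. Thus $f_{\alpha,\beta} \in \cO[[q^{1/N^2}]]$. Periodicity
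in~$\tau$, equation~\eqref{eq:modular} at $z = \beta\tau - \alpha$, and
equation~\eqref{eq:elliptic} at $z = \alpha\tau + \beta$ give, respectively,
\begin{gather*}
  f_{\alpha,\beta}(\tau+1) = f_{\alpha,\alpha+\beta}(\tau),
  \qquad
  f_{\alpha,\beta}(-1/\tau) = \tau^k f_{\beta,-\alpha}(\tau), \\
  f_{\alpha+\lambda,\beta+\mu}
  = e(\rT\alpha M\mu - \rT\lambda M\beta + \rT\lambda M\mu)\, f_{\alpha,\beta}.
\end{gather*}
By the last identity, $f_{\alpha,\beta}$ depends only on $\alpha$ and $\beta$
modulo $2N\ZZ^{g-1}$, so these functions form a finite set. By the first two,
$\SL_2(\ZZ)$ permutes this set. It contains
$f_{0,\beta_0} \not\equiv 0 \pmod \fp$, so Lemma~\ref{la:sturm} provides
$\alpha, \beta$ with $\ord_\fp f_{\alpha,\beta} \le \frac{k}{12}$. Some term
of~\eqref{eq:torsion} with exponent at most $\frac{k}{12}$ then has
$c(n,r) \not\equiv 0 \pmod p$, as required.
\end{proof}


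\section{Diagonal bounds for Siegel modular forms}
\label{sec:siegel}

Every $T \in \cS$ is the Gram matrix of vectors $b_1, \ldots, b_g \in \RR^g$,
which may be linearly dependent. Let $b_j^*$ be the component of $b_j$
orthogonal to $b_1, \ldots, b_{j-1}$, and write
\[
  b_j = b_j^* + \sum_{i<j} u_{ij} b_i^*,
  \qquad
  d_j(T) := |b_j^*|^2,
\]
with $u_{ij} := 0$ if $b_i^* = 0$. Then $d_j(T)$ is the squared distance from
$b_j$ to the span of its predecessors. It depends only on the upper left
$j \times j$ block of~$T$, and $d_g(T) \le T\big[\binom{\alpha}{1}\big]$ for all
$\alpha \in \RR^{g-1}$. Proposition~\ref{prop:jacobi} therefore implies:
\begin{equation}
\label{eq:replace}
\begin{gathered}
  \text{For each $T \in \cS$ there is $T' \in \cS$ such that} \\
  d_j(T') = d_j(T) \text{ for all } j < g
  \quad\text{and}\quad
  d_g(T') \le \tfrac{k}{12}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
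Assume that $\cS$ is not empty. We have to find $T \in \cS$ whose diagonal
entries obey the stated bound.

For $T \in \cS$, the product of the nonzero numbers among
$d_1(T), \ldots, d_j(T)$ is the Gram determinant of the corresponding
vectors~$b_i$. It is a minor of~$T$, so it lies in $2^{-g}\ZZ$. Once
$d_1, \ldots, d_{j-1}$ are fixed, $d_j$ is thus a nonnegative integral multiple
of a fixed positive number. Hence we can choose $T \in \cS$ for which
$(d_1, \ldots, d_g)$ is lexicographically smallest. By~\eqref{eq:replace},
\[
  d_g \le \tfrac{k}{12}.
\]

Since $\cS$ is stable under $\GL_g(\ZZ)$, we may subtract from each $b_j$
integral multiples of $b_{j-1}, \ldots, b_1$, in this order, to arrange that all
$|u_{ij}| \le \frac12$. This changes none of the~$b_j^*$. Exchanging $b_i$ and
$b_{i+1}$ also yields a matrix in~$\cS$. The exchange preserves
$d_1, \ldots, d_{i-1}$ and replaces $d_i$ by $d_{i+1} + u_{i,i+1}^2 d_i$.
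Minimality forces $d_i \le d_{i+1} + \frac14 d_i$, that is,
\[
  d_i \le \tfrac43\, d_{i+1} \qquad (1 \le i < g).
\]
Consequently, for every $j$,
\begin{equation}
\label{eq:diagonal}
  t_{jj}
  \le d_j + \frac14 \sum_{i<j} d_i
  \le \Big( 1 + \frac14 \sum_{s=1}^{j-1} \Big(\frac43\Big)^s \Big) d_j
  = \Big(\frac43\Big)^{j-1} d_j
  \le \Big(\frac43\Big)^{g-1} d_g.
\end{equation}
The right hand side is at most
$(\frac43)^{g-1} \frac{k}{12} = (\frac43)^g \frac{k}{16}$.
\end{proof}

The rest of this section concerns the polynomial bound. For a positive definite
$\ell \times \ell$ matrix~$Q$, let $\min Q$ be the least value of $Q[x]$ on
nonzero $x \in \ZZ^\ell$. By definition, $\gamma_\ell$ is the best constant in
the inequality $\min Q \le \gamma_\ell (\det Q)^{1/\ell}$. In particular,
\begin{equation}
\label{eq:dual}
  \min Q \cdot \min Q^{-1} \le \gamma_\ell^2.
\end{equation}
Minkowski's convex body theorem gives $\gamma_\ell \le \ell$, and hence
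$C_g \le g^2 (g+3)/4$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Keep $T$ and $d_1, \ldots, d_g$ from the previous proof. Fix $i$ and put
$\ell := g-i+1$. By the first inequality in~\eqref{eq:diagonal}, it suffices to
show that $d_i \le \gamma_\ell^2 \frac{k}{12}$. We may assume that $d_i > 0$.

Let $\cS_i$ consist of all $T' \in \cS$ with $d_j(T') = d_j$ for $j < i$. For
such $T'$, with vectors $b'_1, \ldots, b'_g$, let $Q$ be the Gram matrix of the
components of $b'_i, \ldots, b'_g$ orthogonal to $b'_1, \ldots, b'_{i-1}$. A
matrix $U \in \GL_\ell(\ZZ)$, acting on the last $\ell$ vectors, preserves
$\cS_i$ and replaces $Q$ by $Q[U]$. The first diagonal entry of $Q$ is $d_i(T')$,
which is at least $d_i$ by the choice of~$T$. The same holds for each $Q[U]$, so
$Q[x] \ge d_i$ for all nonzero $x \in \ZZ^\ell$. Being rational and
semi-definite, $Q$ is therefore positive definite, with $\min Q \ge d_i$.

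The numbers $\det Q = d_i(T') \cdots d_g(T')$ are positive integral multiples of
a fixed number, by the observation on minors above. Choose $T' \in \cS_i$ with
$\det Q$ smallest. After applying a suitable~$U$, which does not change
$\det Q$, we may assume that the last diagonal entry of $Q^{-1}$ equals
$\min Q^{-1}$. By Cramer's rule, this entry is $1/d_g(T')$. Moreover,
$d_g(T') \le \frac{k}{12}$, since otherwise \eqref{eq:replace} would produce a
member of $\cS_i$ with smaller $\det Q$. Now \eqref{eq:dual} gives
\[
  d_i \le \min Q \le \gamma_\ell^2\, d_g(T') \le \gamma_\ell^2\, \frac{k}{12}.
  \qedhere
\]
\end{proof}

\begin{example}
The classical values
$\gamma_\ell^\ell = 1, \frac43, 2, 4, 8, \frac{64}{3}, 64, 256$ for
$\ell = 1, \ldots, 8$ give the following factors in front of $\frac{k}{12}$,
rounded up.
\[
\begin{array}{l|cccccc}
  g & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
  \text{Theorem~\ref{thm:main}} & 1.78 & 2.38 & 3.17 & 4.22 & 5.62 & 7.50 \\
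  \text{Theorem~\ref{thm:poly}} & 1.74 & 2.24 & 2.81 & 3.50 & 4.32 & 5.32
\end{array}
\]
\end{example}


\begin{thebibliography}{CCK13}
\small

\bibitem[BG26]{BG}
B.~Bakker and S.~Grushevsky,
\emph{The asymptotic slopes of $\overline{\mathcal{M}}_g$ and
$\overline{\mathcal{A}}_g$}, arXiv:2612.02343.

\bibitem[BD22]{BD}
S.~B\"ocherer and S.~Das,
\emph{On Fourier coefficients of elliptic modular forms mod~$\ell$ with
applications to Siegel modular forms},
Manuscripta Math.\ 167 (2022), 405--434.

\bibitem[CCK13]{CCK}
D.~Choi, Y.~Choie, and T.~Kikuta,
\emph{Sturm type theorem for Siegel modular forms of genus~$2$ modulo~$p$},
Acta Arith.\ 158 (2013), 129--139.

\bibitem[Eic75]{Ei}
M.~Eichler,
\emph{\"Uber die Anzahl der linear unabh\"angigen Siegelschen Modulformen von
gegebenem Gewicht}, Math.\ Ann.\ 213 (1975), 281--291.

\bibitem[EZ85]{EZ}
M.~Eichler and D.~Zagier,
\emph{The theory of Jacobi forms}, Birkh\"auser, Boston, 1985.

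\bibitem[KT15]{KT}
T.~Kikuta and S.~Takemori,
\emph{Sturm bounds for Siegel modular forms of degree~$2$ and odd weights},
arXiv:1508.01610.

\bibitem[KZ73]{KZ}
A.~Korkine and G.~Zolotareff,
\emph{Sur les formes quadratiques}, Math.\ Ann.\ 6 (1873), 366--389.

\bibitem[LLS90]{LLS}
J.~C.~Lagarias, H.~W.~Lenstra, Jr., and C.~P.~Schnorr,
\emph{Korkin-Zolotarev bases and successive minima of a lattice and its
reciprocal lattice}, Combinatorica 10 (1990), 333--348.

\bibitem[LW25]{LW}
J.~Li and H.~Wang,
\emph{On the vanishing order of Jacobi forms at infinity}, arXiv:2506.16083.

\bibitem[PY00]{PY00}
C.~Poor and D.~S.~Yuen,
\emph{Linear dependence among Siegel modular forms},
Math.\ Ann.\ 318 (2000), 205--234.

\bibitem[PY15]{PY15}
C.~Poor and D.~S.~Yuen,
\emph{Paramodular cusp forms}, Math.\ Comp.\ 84 (2015), 1401--1438.

\bibitem[RR15]{RR}
M.~Raum and O.~K.~Richter,
\emph{The structure of Siegel modular forms modulo~$p$ and $U(p)$ congruences},
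Math.\ Res.\ Lett.\ 22 (2015), 899--928.

\bibitem[RW15]{RW}
O.~K.~Richter and M.~Westerholt-Raum,
\emph{Sturm bounds for Siegel modular forms},
Res.\ Number Theory 1 (2015), Article~5; arXiv:1501.07733.

\bibitem[Stu87]{St}
J.~Sturm,
\emph{On the congruence of modular forms},
Lecture Notes in Math.\ 1240, Springer, 1987, 275--280.

\bibitem[Zie89]{Zi}
C.~Ziegler,
\emph{Jacobi forms of higher degree},
Abh.\ Math.\ Sem.\ Univ.\ Hamburg 59 (1989), 191--224.

\end{thebibliography}

\end{document}
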